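\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Cas}{\mathrm{Cas}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\can}{\bar\nabla}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Def}{\mathcal{H}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ind}{ind}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

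\title{Nearly K\"ahler instantons and the codimension of point singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instanton on the nearly K\"ahler six-sphere is a model for a point singularity of $G_2$-instantons, and the small eigenvalues of its Dirac operator determine the expected codimension of that singularity. We bound the number of these eigenvalues from below for arbitrary instantons, assuming no symmetry. For a simple structure group with dual Coxeter number $h^\vee$ we prove that the codimension is at least $h^\vee-3$. This is sharp unless the group is symplectic, and for $\SU(n)$ with $n\geq5$ equality characterises the canonical connection. As an application, we show that conical point singularities can be unobstructed only for the simple Lie algebras $\su(2)$ and $\su(3)$, and can occur transversely in one-parameter families for at most five simple Lie algebras.
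\end{abstract}

\section{Introduction}

Donaldson, Thomas and Segal have proposed that invariants of $G_2$-manifolds should be obtained by counting instantons \cite{DT,DS}. To carry out this programme one must know how instantons degenerate along a path of $G_2$-structures. The compactness theory of Tian and Tao \cite{Tian,TT} allows two things to happen: energy may bubble off along an associative submanifold, and the limiting connection may have singularities that cannot be removed. Much less is known about the second possibility than about the first.

The simplest such singularity is an isolated point modelled on the cone over an instanton $A$ on the nearly K\"ahler six-sphere. The basic example of a model is the canonical connection on the tangent bundle, whose cone is the limit of a family of smooth instantons on $\RR^7$ \cite{GN,HN}. This example was one of the motivations of Charbonneau and Harland \cite{CH}, who described the deformations of a nearly K\"ahler instanton using the eigenvalue $2$ of a Dirac operator and proved that the canonical connection on $S^6$ is rigid. The deformation theory of the singularity itself \cite{Wang} involves all of the eigenvalues between $-2$ and $2$. The relevant quantity is
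\[
s(A)=\tfrac12\,\#\{\text{eigenvalues in $(-2,2)$ of the Dirac operator coupled to the adjoint bundle}\}-7,
\]
which we call the \emph{stability index} of $A$. A singular point modelled on $A$ lowers the virtual dimension of the moduli space by $s(A)$. Thus the models expected to matter for counting instantons are those with $s(A)\leq1$.

Stability indices of calibrated cones have been studied by Joyce, Haskins, Lotay and Bera \cite{Joyce,Haskins,Lotay,Bera}. The closest result in gauge theory is due to Gutwein and Wang \cite{GW} and concerns $\mathbb{P}\mathrm{U}(n)$-instantons on six-manifolds: their moduli spaces of conically singular instantons have negative virtual dimension unless every model is the Fubini--Study connection. In that dimension the models are holomorphic bundles on $\CC P^2$, and eigenvalues are counted by sheaf cohomology. No such description is available on $S^6$. The small eigenvalues are known for the canonical connection \cite{CH,Driscoll}. For a general instanton the only bound we are aware of is $s(A)\geq0$, which comes from the seven variations used by Simons to show that Yang--Mills fields on spheres are unstable \cite{BL,NU}.

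This paper establishes sharp bounds that hold for all instantons on $S^6$. If $A$ is non-flat, $\kk$ is the Lie algebra of its structure group and $\zz\subset\kk$ is the centraliser of its holonomy, we prove that
\[
\dim\kk-\dim\zz\leq 8+7s(A).
\]
The canonical connection gives equality. Our main result, Theorem \ref{thm:main}, is that if $\kk$ is simple with dual Coxeter number $h^\vee$ then
\[
s(A)\geq h^\vee-3,
\]
whether or not $A$ is irreducible. The canonical connection attains this bound for every $\kk$ that is not symplectic. For $\SU(n)$ with $n\geq5$, it and its dual are the only instantons that do so. In particular, conical singularities of $\SU(n)$-instantons have expected codimension at least two precisely when $n\geq5$.

These results have three limitations. They concern cones with smooth link. They are statements about Fredholm indices and obstruction spaces, and we do not prove a transversality theorem for generic $G_2$-structures. Finally, although we show that $s(A)=0$ forces the holonomy algebra to be $\su(2)$ or $\su(3)$, we identify $A$ with the canonical connection only when the second moments of its energy density are isotropic.

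The starting point of the proofs is the method of Vafa and Witten \cite{VW} (see also \cite{Herzlich}), in which small eigenvalues are produced by applying the index theorem to a subbundle of a trivial bundle. We also use a variant of Hersch's balancing argument \cite{Hersch}. What is new is that for instantons on $S^6$ the Vafa--Witten estimate can be replaced by an exact identity, and that this identity combines without loss with test sections built from the curvature.

Section \ref{sec:geom} collects some algebraic facts about $S^6$, and Section \ref{sec:dirac} introduces the Dirac operator. In Section \ref{sec:count} we count small eigenvalues for an arbitrary instanton bundle, and in Section \ref{sec:adjoint} we improve the count for adjoint bundles. The main theorem and its consequences for $G_2$-instantons are proved in Section \ref{sec:sing}.

\section{Geometry of the nearly K\"ahler six-sphere}
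\label{sec:geom}

Let $\times$ be the $G_2$-invariant cross product on $\RR^7$, let $x$ denote a point of the unit sphere $S^6$, and let $T$ be the tangent bundle. We identify vectors with one-forms, and $e_1,\dots,e_6$ always denotes a local orthonormal frame. For $u,v\in T_x$ put
\[
Ju=x\times u,\qquad L_uv=u\diamond v=x\times(u\times v).
\]
Then $J$ is the nearly K\"ahler almost complex structure, and $\langle u\diamond v,w\rangle$ is the real part of a $(3,0)$-form. The stabiliser of $x$ in $G_2$ is $\SU(3)$, and it preserves $J$ and $\diamond$. We write $\su(3)\subset\End(T)$ for the corresponding bundle of Lie algebras. The maps $L_u$ are skew, and the standard identities for the cross product give
\begin{equation}\label{eq:alg}
Ju\diamond v=u\diamond Jv=-J(u\diamond v),\qquad -L_u^2=|u|^2-u\otimes u-Ju\otimes Ju.
\end{equation}
In particular $\Tr(L_uL_v)=-4\langle u,v\rangle$ and $\sum_ae_a\diamond(e_a\diamond v)=-4v$.

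The canonical connection is obtained from the Levi-Civita connection $\nabla$ by setting $\can_uv=\nabla_uv-\frac12u\diamond v$. It preserves the metric, $J$ and $\diamond$, and its holonomy group is $\SU(3)$. For a constant vector $e\in\RR^7$ let $x_e=\langle x,e\rangle$ and let $e^T=e-x_ex$. Then
\begin{equation}\label{eq:eT}
\dd x_e=e^T,\qquad \can_ue^T=-x_eu-\tfrac12u\diamond e^T.
\end{equation}

We call $b\in\End(T)$ \emph{linear} if it commutes with $J$ and \emph{antilinear} if it anticommutes with $J$. A linear endomorphism has an orthogonal decomposition
\begin{equation}\label{eq:b}
b=f+f'J+b_0+Jb_0',\qquad f,f'\in\RR,\quad b_0,b_0'\in\su(3).
\end{equation}
Much of what follows depends on the eigenvalues of the operator $\tau$ on $\End(T)$ defined by
\[
\tau(b)u=-\frac12\sum_ae_a\diamond b(e_a\diamond u),\qquad\text{or equivalently}\qquad\langle\tau(b)u,v\rangle=-\frac12\Tr(L_vbL_u).
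\]

\begin{lemma}\label{lem:tau}
If $b$ is antilinear then $\tau(b)=0$. If $b$ is linear then $\sum_ae_a\diamond be_a=0$ and
\[
\tau(b)=2f-2f'J+b_0-Jb_0'.
\]
\end{lemma}
\begin{proof}
If $b$ is antilinear then so is $L_vbL_u$, which is therefore traceless. If $b$ is linear then the sum $\sum e_a\diamond be_a$ changes sign when $e_a$ is replaced by $Je_a$, so it vanishes. Clearly $\tau(1)=2$ and $\tau(Jb)=-J\tau(b)$. Now let $b\in\su(3)$, so that $[b,L_u]=L_{bu}$. Taking transposes shows that $\Tr(L_vL_ub)=-\Tr(L_vbL_u)$. Hence
\[
2\Tr(L_vbL_u)=\Tr(L_v[b,L_u])=-4\langle bu,v\rangle,
\]
and $\tau(b)=b$.
\end{proof}

\section{Instantons and Dirac operators}
\label{sec:dirac}

A connection over $S^6$ is an \emph{instanton} if the two-form part of its curvature lies in $\su(3)$. Equivalently, its pull-back to $\RR^7\setminus\{0\}$ is a $G_2$-instanton. Instantons solve the Yang--Mills equation, and $\can$ is an instanton \cite{HN}. By an \emph{instanton bundle} we mean a real vector bundle $V$ over $S^6$ with a metric and a compatible instanton connection. All ranks and dimensions are real unless stated otherwise, and $\|\cdot\|$ is the $L^2$ norm.

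Let $V$ be an instanton bundle, with covariant exterior derivative $\dd$. Define an operator on $\Omega^1(V)$ by
\[
C\alpha=\sum_ae_a\diamond\can_a\alpha=2\alpha+\sum_ae_a\diamond\nabla_a\alpha.
\]
It is symmetric and anticommutes with $J$. The last sum vanishes exactly when $\dd\alpha$ has type $(1,1)$. The operator $C$ is part of the Dirac operator
\begin{equation}\label{eq:D}
D(p,q,\alpha)=(3p-\dd^*J\alpha,\ -3q+\dd^*\alpha,\ C\alpha+\dd q+J\dd p),
\end{equation}
which acts on $\Omega^0(V)\oplus\Omega^0(V)\oplus\Omega^1(V)$ and is elliptic and self-adjoint. This is the Levi-Civita Dirac operator $D^{0,A}$ of \cite{CH}, written in terms of forms as in \cite[Section 2.2]{Driscoll}. It anticommutes with the map $(p,q,\alpha)\mapsto(-q,p,J\alpha)$.

The operator $D$ also governs the linearised instanton equation on the cone. With gauge fixing included, this equation is $\mathcal{L}(\phi,a)=0$, where $\mathcal{L}(\phi,a)=(\dd^*a,\dd\phi+\nabla\times a)$. If $r$ is the radial coordinate, then
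\begin{equation}\label{eq:cone}
r^{1-\nu}\mathcal{L}\bigl(r^\nu p,\,r^\nu(qx+\alpha)\bigr)=\Bigl(\dd^*\alpha-(\nu+6)q,\ (\nu p+\dd^*J\alpha)x+J\bigl((\nu+3)\alpha-C\alpha-\dd q-J\dd p\bigr)\Bigr).
\end{equation}
Thus solutions that are homogeneous of degree $\nu$ correspond to eigenvectors of $D$ with eigenvalue $\nu+3$.

\begin{proposition}\label{prop:hodge}
Let $\ZZ=\{\alpha\in\Omega^1(V):\dd^*\alpha=\dd^*J\alpha=0\}$. There is an orthogonal decomposition
\[
\Omega^1(V)=\dd\Omega^0(V)\oplus J\dd\Omega^0(V)\oplus\ZZ,
\]
and $C$ acts on the three summands as $2$, $-2$ and $D$ respectively. Every eigenvector of $D$ with eigenvalue in $[-2,2]$ lies in $\ZZ$. The image of $C$ is the orthogonal complement of $\ker C=\ker D$.
\end{proposition}
\begin{proof}
The instanton equation implies that $\dd\dd q$ has type $(1,1)$, so $C\dd q=2\dd q$ and $CJ\dd p=-2J\dd p$. Since $C$ is symmetric, $\dd\Omega^0$ and $J\dd\Omega^0$ are orthogonal. The decomposition of $\alpha$ is obtained by solving $\dd^*\dd q=\dd^*\alpha$ and $\dd^*\dd p=-\dd^*J\alpha$. By symmetry $C$ preserves $\ZZ$, where it agrees with $D$.

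If $\dd^*\dd q=\kappa q$ with $q\neq0$, then $D$ preserves the span of $(0,q,0)$ and $(0,0,\dd q)$. When $\kappa>0$ its eigenvalues there satisfy $(\lambda+3)(\lambda-2)=\kappa$, and when $\kappa=0$ the only eigenvalue is $-3$. In both cases $|\lambda|>2$. The same holds for the span of $(q,0,0)$ and $(0,0,J\dd q)$. These spans together are dense in the orthogonal complement of $\ZZ$, which proves the second assertion. The last follows from the ellipticity of $D$.
\end{proof}

Let $\WW\subset\ZZ$ be the sum of the eigenspaces with eigenvalues in $(-2,2)$, and let $\Def=\ker(D-2)\subset\ZZ$. For an adjoint bundle, $\Def$ is the space of deformations studied in \cite{CH}. Since $J$ preserves $\WW$, the number
\[
m(V)=\tfrac12\dim\WW
\]
is an integer. It is additive under direct sums. By Proposition \ref{prop:hodge} the quadratic form
\[
Q(\alpha)=\|C\alpha\|^2-4\|\alpha\|^2
\]
is negative definite on $\WW$ and non-negative on $\WW^\perp$. Moreover, if $\alpha\in\WW^\perp$ and $Q(\alpha)=0$ then $C^2\alpha=4\alpha$.

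Now let $A$ be a non-flat instanton with compact structure group $K$. Its holonomy group is connected, because $S^6$ is simply connected. Let $\hh\subset\kk$ be the holonomy algebra and let $\zz$ be its centraliser in $\kk$. We use the same symbol for a representation of the holonomy group and for the associated instanton bundle. The stability index of $A$ is then
\[
s(A)=m(\kk)-7.
\]
We regard the curvature $F$ as a $\kk$-valued skew endomorphism of $\RR^7$ by setting $Fe=\iota_{e^T}F$. At each point its components lie in $\su(3)\subset\g_2$.

\begin{lemma}\label{lem:trans}
The algebra $\hh$ is semisimple, and $e\mapsto Fe$ is an injection of $\RR^7$ into $\ker(C-1)\subset\Omega^1(\hh)$. If $\hh$ has $\ell$ simple factors and $\vv$ is the orthogonal complement of $\hh\oplus\zz$ in $\kk$, then
\begin{equation}\label{eq:split}
s(A)\geq7(\ell-1)+m(\vv).
\end{equation}
\end{lemma}
\begin{proof}
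The component of $F$ along a parallel section of $\kk$ is a harmonic two-form on $S^6$, so is zero. By the Ambrose--Singer theorem $\hh$ is orthogonal to $\zz$, and hence semisimple.

On the cone, $a=\iota_eF$ satisfies $\dd a=\nabla_eF\in\g_2\otimes\hh$ by the Bianchi identity and $\dd^*a=0$ by the Yang--Mills equation. It is homogeneous of degree $-2$ and has no radial part, so $CFe=Fe$ by Equation~\eqref{eq:cone}. If $a=0$ with $e\neq0$, then $|F|$ is constant along the lines parallel to $e$ that miss the origin. Since $|F|=O(r^{-2})$ this forces $F=0$, which was excluded. The same argument applies to the component of $F$ in each simple factor of $\hh$, so $m(\hh)\geq7\ell$.
\end{proof}

For the canonical connection the numbers $m$ can be read off from the work of Charbonneau and Harland.

\begin{lemma}\label{lem:can}
For the canonical connection, $m(\RR)=0$, $m(T)=1$ and $m(\su(3))=7$. The kernel of $C$ on $\Omega^1(T)=\Gamma(\End(T))$ is spanned by $1$ and $J$.
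\end{lemma}
\begin{proof}
The Dirac operators $D^{t,A}$ of \cite{CH} all agree on one-forms. So \cite[Prop.~8]{CH} states that on $\ZZ$ we have $C^2=-\Cas_{\g_2}+\Cas_{\su(3)}+4$. Here the first Casimir acts on sections and the second acts on the fibre of $V$. The second equals $0$, $-4$ and $-9$ for $V=\RR$, $T$ and $\su(3)$. The first equals $0$ on the trivial representation, equals $-6$ on $\CC^7$, and is at most $-12$ on all other irreducible representations \cite[Sections 4--5]{CH}.

In the first two cases $\WW$ therefore consists of $G_2$-invariant sections. There are none in $\Omega^1(\RR)$, and those in $\Omega^1(T)$ are spanned by the parallel sections $1$ and $J$. In the third case $\WW$ lies in the isotypic component of $\CC^7$. By Frobenius reciprocity this representation has multiplicity two in $\Omega^1(\su(3))\otimes\CC$, so $m(\su(3))\leq7$. Lemma \ref{lem:trans} gives equality.
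\end{proof}

\section{Counting small eigenvalues}
\label{sec:count}

To bound $m(V)$ from below we work with seven one-forms at a time. Let $\beta\colon\RR^7\to\Omega^1(V)$ be a linear map. The operators $C$ and $J$ act on $\beta$ by composition, and inner products and $Q(\beta)$ are defined by summing over an orthonormal basis of $\RR^7$. Any space of such maps on which $Q$ is negative definite has dimension at most $14m(V)$.

Given a linear endomorphism $b\in\Gamma(\End(T)\otimes V)$ and a one-form $\gamma\in\Omega^1(V)$, define $\beta=[b,\gamma]$ by
\[
\beta(e)=b(e^T)+x_e\gamma.
\]
Note that $\|\beta\|^2=\|b\|^2+\|\gamma\|^2$. We decompose $b$ as in Equation~\eqref{eq:b}, all components now being $V$-valued. We may also regard $b$ as a one-form with values in the instanton bundle $T^*\otimes V$. The operator $C$ of that bundle is
\[
(C_Tb)(v)=\sum_ae_a\diamond(\can_ab)(v),
\]
and it exchanges linear and antilinear endomorphisms. For a finite-dimensional subspace $U\subset\ZZ$, let $\mathcal{K}(U)$ be the space of all $[b,\gamma]$ such that $b$ is linear, $\gamma\in U$ and
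\begin{equation}\label{eq:K}
(C_Tb)(v)+v\diamond\gamma=0\qquad\forall v\in T.
\end{equation}

\begin{proposition}\label{prop:K}
Let $V$ be an instanton bundle with no non-zero parallel sections.
\begin{enumerate}[(i)]
\item $\dim\mathcal{K}(U)\geq2\rank V+\dim U$.
\item If $\beta=[b,\gamma]\in\mathcal{K}(U)$ then $C\beta=[\tau(b),C\gamma]$ and
\begin{equation}\label{eq:key}
Q(\beta)=-3\|b_0\|^2-3\|b_0'\|^2+Q(\gamma).
\end{equation}
\item If in addition $b_0=b_0'=0$ then $\beta=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\mathcal{N}^+$ and $\mathcal{N}^-$ be the linear and antilinear parts of $\ker C_T$. The Dirac operator of $T^*\otimes V$ anticommutes with the involution obtained by combining $(p,q,\alpha)\mapsto(-q,p,J\alpha)$ with the action of $J$ on $T^*$. On one-forms this involution is $b\mapsto JbJ$. By Proposition \ref{prop:hodge}, $\dim\mathcal{N}^+-\dim\mathcal{N}^-$ is the index of the Dirac operator from the $-1$ eigenbundle to the $+1$ eigenbundle. By the Atiyah--Singer theorem this index is a linear function of the Chern character of $V\otimes\CC$. That Chern character equals $\rank V$, because $V$ is real and $H^4(S^6)=0$. For $V=\RR$ the index is $2$ by Lemma \ref{lem:can}. Therefore
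\[
\dim\mathcal{N}^+-\dim\mathcal{N}^-=2\rank V.
\]
The endomorphism $v\mapsto v\diamond\gamma$ is antilinear. By Proposition \ref{prop:hodge}, Equation~\eqref{eq:K} has a linear solution $b$ whenever this endomorphism is orthogonal to $\mathcal{N}^-$, and the solutions then form an affine space over $\mathcal{N}^+$. This proves (i).

Equation~\eqref{eq:eT} gives
\[
C\beta(e)=(C_Tb)(e^T)-x_e\sum_ae_a\diamond be_a+\tau(b)e^T+e^T\diamond\gamma+x_eC\gamma.
\]
The second term vanishes by Lemma \ref{lem:tau}, and the first and fourth cancel. Hence $C\beta=[\tau(b),C\gamma]$ and $Q(\beta)=\|\tau(b)\|^2-4\|b\|^2+Q(\gamma)$. Equation~\eqref{eq:key} now follows from Lemma \ref{lem:tau}.

If $b=f+f'J$ then $(C_Tb)(v)=-v\diamond(\dd f+J\dd f')$, so $\gamma=\dd f+J\dd f'$. Since $\gamma\in\ZZ$, Proposition \ref{prop:hodge} shows that $\gamma=\dd f=\dd f'=0$. There are no parallel sections, so $\beta=0$.
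\end{proof}

Take $U=\WW\oplus\Def\oplus J\Def$. Then $Q\leq0$ on $U$, so $Q$ is negative definite on $\mathcal{K}(U)$. It follows that $2\rank V+2m(V)+2\dim\Def\leq14m(V)$, and we obtain our first bound.

\begin{theorem}\label{thm:rank}
Every instanton bundle $V$ over $S^6$ with no non-zero parallel sections satisfies
\[
\rank V+\dim\Def\leq6m(V).
\]
In particular $m(V)\geq1$ if $V\neq0$.
\end{theorem}

The tangent bundle gives equality. Among complex bundles it is in fact determined by its value of $m$.

\begin{theorem}\label{thm:rigid}
Let $V$ be an instanton bundle with a parallel complex structure and no non-zero parallel sections. If $m(V)=1$ then $V$ is isomorphic to $T$ with its canonical connection, and its complex structure is $\pm J$.
\end{theorem}
\begin{proof}
The eigenspaces of $C$ in $\WW$ have even dimension because $V$ is complex, and the spectrum is symmetric about zero. Hence $\WW=\ker C$. This space is spanned by $w$ and $Jw$ for some $w$ with $\|w\|=1$.

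We first show that the centre of mass $c=\int x|w|^2\in\RR^7$ is zero. Let
\[
\beta(e)=\langle x-c,e\rangle w+\langle x\times c,e\rangle Jw.
\]
Each $\beta(e)$ is orthogonal to $\WW$, because $c\times c=0$ and $\langle w,Jw\rangle=0$ pointwise. Therefore $Q(\beta)\geq0$. At a point $x$ write $c=tx+y$ with $y\in T_x$. Then
\[
|\beta|^2=\bigl((1-t)^2+2|y|^2\bigr)|w|^2.
\]
On the other hand $C\beta(e)=Re\diamond w$, where $R\colon\RR^7\to T_x$ is given by $Re=e^T+x\times(c\times e)$. Explicitly, $Rx=y$ and $R|_{T_x}=1-t+L_y$. By Equation~\eqref{eq:alg},
\[
RR^*=(1-t)^2-L_y^2+y\otimes y=(1-t)^2+|y|^2-Jy\otimes Jy.
\]
Since $\sum_a|e_a\diamond w|^2=4|w|^2$, it follows that $|C\beta|^2\leq4((1-t)^2+|y|^2)|w|^2$. Thus
\[
0\leq Q(\beta)\leq-4\int|y|^2|w|^2.
\]
If $c\neq0$ then $y$ vanishes at only two points, and this is a contradiction.

So $c=0$ and $Q(\beta)=0$. Each form $x_ew$ therefore lies in $\WW^\perp$ and is null for $Q$, and so $C^2(x_ew)=4x_ew$. Let $Z\in\Gamma(\End(T)\otimes V)$ be given by $Zu=\can_uw$. Using Equation~\eqref{eq:eT}, and applying Lemma \ref{lem:tau} to the linear map $u\mapsto(u\diamond e^T)\diamond w$, we find
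\[
C^2(x_ew)=C(e^T\diamond w)=4x_ew+\sum_ae_a\diamond(e^T\diamond Ze_a).
\]
Hence for all $u,v\in T$,
\[
0=\sum_a\langle e_a\diamond(v\diamond Ze_a),u\rangle=-\Tr(L_vZL_u)=2\langle\tau(Z)u,v\rangle.
\]
By Lemma \ref{lem:tau}, $Z$ is antilinear. Now regard $w$ and $Jw$ as sections of the instanton bundle $T\otimes V$. Antilinearity says that $\dd(Jw)=J\dd w$, where on the right $J$ acts on the one-form part. The two sides are orthogonal by Proposition \ref{prop:hodge}, so $w$ is parallel.

Since $T$ is irreducible, $w$ embeds $T$ as a parallel subbundle of $V$. Its complement has $m=0$, so is zero by Theorem \ref{thm:rank}. The only parallel complex structures on $T$ are $\pm J$.
\end{proof}

\section{The spectrum of the adjoint bundle}
\label{sec:adjoint}

Let $A$ be a non-flat instanton, and let $V=\hh\oplus\vv$ be the orthogonal complement of $\zz$ in $\kk$. This bundle has no parallel sections. When $s(A)=0$, Theorem \ref{thm:rank} only tells us that $\rank V\leq42$. In this section we lower $42$ to $8$ by finding further negative directions for $Q$.

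Let $\nn$ be the orthogonal complement of $\g_2$ in $\mathfrak{sl}(7,\RR)$. It has dimension $34$, and consists of the maps $N=S+(e\times\cdot\,)$ with $S$ symmetric and traceless and $e\in\RR^7$. Each $N$ defines a map $FN\colon\RR^7\to\Omega^1(V)$, and $C(FN)=FN$ by Lemma \ref{lem:trans}. The following lemma is needed to make our inequality strict.

\begin{lemma}\label{lem:N}
If $N\in\nn$ and $FN|_T\in\su(3)\otimes V$ at every point of $S^6$, then $N=0$.
\end{lemma}
\begin{proof}
Let $F_j\in\su(3)$ be the components of $F$ in an orthonormal frame for $V$, and let $N_T$ and $S_T$ be the compressions of $N$ and $S$ to $T_x$. Then $N_T-S_T-x_eJ$ is antilinear. By hypothesis $F_jN_T$ is skew, while $JF_j$ is symmetric. Since $JF_j^2$ is skew and linear,
\[
0=\sum_j\Tr(JF_j^2N_T)=x_e\sum_j\Tr(JF_j^2J)=x_e\sum_j|F_j|^2.
\]
The curvature is non-zero on an open set, so $e=0$. The hypothesis now says that $[F_j,S_T]=0$ and $F_j[S_T,J]=0$.

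Suppose that $S\neq0$. Then $S$ has an eigenspace $\Lambda$ of dimension at most three; fix a non-zero $u\in\Lambda$. By Lemma \ref{lem:trans}, $Fu\neq0$ on a non-empty open set. Choose $x$ in this set so that $x$ is not orthogonal to any eigenspace of $S$, and does not lie in the span of the cross products of elements of $\Lambda$. This is possible because that span has dimension at most three.

Let $I\subset T_x$ be the orthogonal complement of $\bigcap_j\ker F_j$. It is preserved by $J$ and $S_T$. These commute on $I$, because $[S_T,J]$ maps $I$ into $I\cap\bigcap_j\ker F_j=0$. Since $Fu\neq0$, there is a unit eigenvector $v\in I$ of $S_T$ with $\langle u,v\rangle\neq0$. Call its eigenvalue $\mu$. Then $(S-\mu)v$ and $(S-\mu)Jv$ are both multiples of $x$. So $S-\mu$ annihilates a non-zero combination of $v$ and $Jv$, and $\mu$ is an eigenvalue of $S$. By its choice $x$ is not in the image of $S-\mu$, so both multiples are zero. As $\langle u,v\rangle\neq0$, the vectors $v$ and $Jv$ lie in $\Lambda$. But $v\times Jv=x$, contrary to the choice of $x$.
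\end{proof}

Let $\Def_0\subset\Def$ consist of the $V$-valued deformations that are $L^2$-orthogonal to the one-forms $FSx$ for all symmetric matrices $S$.

\begin{theorem}\label{thm:adjoint}
Every non-flat instanton $A$ on $S^6$ with compact structure group satisfies
\[
\dim\kk-\dim\zz+\dim\Def_0\leq8+7s(A).
\]
\end{theorem}
\begin{proof}
Let $\mathcal{T}=\{Fe:e\in\RR^7\}$ and $U=\mathcal{T}\oplus J\mathcal{T}\oplus\Def_0\oplus J\Def_0$. The operator $C$ acts on these four summands as $1,-1,2,-2$. Let $\beta=[b,\gamma]\in\mathcal{K}(U)$, and write $\gamma=\gamma_0+J\gamma_0'+a+Ja'$ accordingly. Put
\[
\sigma=[b_0,\gamma_0],\qquad\sigma'=[b_0',\gamma_0'],\qquad\rho=[f,a],\qquad\rho'=[f',a'].
\]
Proposition \ref{prop:K} and Lemma \ref{lem:tau} give
\[
\beta=\sigma+J\sigma'+\rho+J\rho',\qquad C\beta=\sigma-J\sigma'+2\rho-2J\rho',\qquad Q(\beta)=-3\|\sigma\|^2-3\|\sigma'\|^2.
\]

The essential observation is that $\rho$ and $\rho'$ are orthogonal to $FN$ for every $N\in\nn$. Indeed,
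\[
\langle\rho,FN\rangle=\int\langle f,\Tr(FN)\rangle+\int\langle a,FNx\rangle.
\]
The first integrand is zero because the components of $F$ lie in $\g_2$. The second integral is zero because $FNx=FSx-JFe$, where $a$ is orthogonal to $FSx$ by definition and $JFe$ has eigenvalue $-1$.

Now let $N,N'\in\nn$. Since $FN$ and $JFN'$ are eigenvectors of $C$ with eigenvalues $1$ and $-1$, the bilinear form associated with $Q$ satisfies
\begin{align*}
Q(\beta,FN)&=-3\langle\beta,FN\rangle=-\langle(2+C)\beta,FN\rangle=-\langle3\sigma+J\sigma',FN\rangle,\\
Q(\beta,JFN')&=-3\langle\beta,JFN'\rangle=-\langle(2-C)\beta,JFN'\rangle=-\langle\sigma+3J\sigma',JFN'\rangle.
\end{align*}
We also have $\langle FN,JFN'\rangle=0$ and $\langle\sigma,J\sigma'\rangle=0$. Writing $\eta=\sigma+FN$ and $\eta'=\sigma'+FN'$, we conclude that
\[
Q(\beta+FN+JFN')=-3\|\eta\|^2-3\|\eta'\|^2-2\langle\eta,J\eta'\rangle\leq-2\|\eta\|^2-2\|\eta'\|^2.
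\]

If $\eta=\eta'=0$ then $FN|_T=-b_0$ and $FN'|_T=-b_0'$. Lemma \ref{lem:N} gives $N=N'=0$, and then Proposition \ref{prop:K}(iii) gives $\beta=0$. Therefore $(\beta,N,N')\mapsto\beta+FN+JFN'$ maps $\mathcal{K}(U)\oplus\nn\oplus\nn$ injectively onto a space on which $Q$ is negative definite. Counting dimensions,
\[
2\rank V+(14+2\dim\Def_0)+68\leq14m(V)=14\bigl(7+s(A)\bigr),
\]
which is the stated inequality.
\end{proof}

If $s(A)=0$, then Equation~\eqref{eq:split} and Theorem \ref{thm:rank} show that $\hh$ is simple and $\vv=0$. Theorem \ref{thm:adjoint} gives $\dim\hh\leq8$. Hence:

\begin{corollary}\label{cor:stable}
If $s(A)=0$ then the holonomy algebra of $A$ is an ideal of $\kk$ isomorphic to $\su(2)$ or $\su(3)$.
\end{corollary}

The term $\dim\Def_0$ in Theorem \ref{thm:adjoint} allows us to go further. We call $A$ \emph{balanced} if the quadratic form $e\mapsto\int x_e^2|F|^2$ is a multiple of $|e|^2$. This holds, for instance, if $|F|$ is invariant under a group acting irreducibly on $\RR^7$. As in \cite{Driscoll}, a shortage of deformations forces a connection to be invariant.

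\begin{theorem}\label{thm:balanced}
A balanced non-flat instanton on $S^6$ with $s(A)=0$ is induced from the canonical connection.
\end{theorem}
\begin{proof}
We work on the holonomy bundle, and $V=\hh$ by Corollary \ref{cor:stable}. Let $X\in\g_2$. The vector field $Xx$ preserves the instanton equation, so $FXx$ solves the linearised equation, and $C(FXx)=2FXx$. By Proposition \ref{prop:hodge}, $FXx=\dd\mu_X+a_X$ with $a_X\in\Def$.

We claim that $a_X\in\Def_0$. For symmetric $S$ the vector field $(Sx)^T$ is a gradient, so the Yang--Mills equation gives $\dd^*(FSx)=0$. It also implies that the stress tensor
\[
\Theta(u,v)=\langle Fu,Fv\rangle-\tfrac14|F|^2\langle u,v\rangle,\qquad|F|^2=\sum_a|Fe_a|^2,
\]
is divergence-free. Since $Xx$ is a Killing field, $\Theta(Xx,\cdot)$ is coclosed and so is orthogonal to gradients. Therefore
\[
\int\langle a_X,FSx\rangle=\int\langle FXx,FSx\rangle=\frac14\int|F|^2\langle Xx,Sx\rangle.
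\]
Because $A$ is balanced the last integral is a multiple of $\Tr(XS)=0$, and the claim follows.

Theorem \ref{thm:adjoint} gives $\dim\Def_0\leq5$, so the kernel of $X\mapsto a_X$ has dimension at least nine. This kernel consists of those $X$ that lift to infinitesimal automorphisms of the connection, so it is a subalgebra. Proper subalgebras of $\g_2$ have dimension at most eight, so it is all of $\g_2$. The lifts are unique, as $\hh$ has no parallel sections, and so they integrate to an action of the simply connected group $G_2$.

Thus $A$ is an invariant connection on a homogeneous bundle over $G_2/\SU(3)$. It differs from the connection induced by the canonical one by an $\SU(3)$-equivariant map $T_x\to\hh$. The isotropy group acts on $\hh$ either trivially or by its adjoint representation, so this map is zero.
\end{proof}

\section{Point singularities of $G_2$-instantons}
\label{sec:sing}

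The model for a singularity of an irreducible instanton may well be reducible. We therefore need a bound on $s(A)$ that depends only on the structure group.

\begin{theorem}\label{thm:main}
Let $A$ be a non-flat instanton on $S^6$ whose structure group is compact and has simple Lie algebra $\kk$, with dual Coxeter number $h^\vee$.
\begin{enumerate}[(i)]
\item We have $s(A)\geq h^\vee-3$. If $\kk=\mathfrak{sp}(n)$ with $n\geq1$ then $s(A)\geq h^\vee-2$.
\item For every other $\kk$, the value $h^\vee-3$ is attained by an instanton induced from the canonical connection.
\item If the structure group is $\SU(n)$ with $n\geq5$, then $s(A)=n-3$ only for the canonical connection on $(T,\pm J)\oplus\CC^{n-3}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $S^6$ is 2-connected, the structure group may be taken to be connected and simply connected.

If $\kk$ is not symplectic then it contains a subalgebra $\su(3)$ generated by long roots. Every other root pairs with the coroots of this subalgebra to give $0$ or $\pm1$, so $\kk=\su(3)\oplus\zz\oplus jT$ for some $j$. Comparing Dynkin indices gives $2h^\vee=6+2j$. By Lemma \ref{lem:can} the induced instanton has $s=j=h^\vee-3$, which proves (ii). The other two statements are proved case by case.

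\medskip\noindent\textbf{Case: classical groups}\medskip

Let $\KK=\RR,\CC,\HH$ and $c=5,3,1$ for $\kk=\mathfrak{so}(n),\su(n),\mathfrak{sp}(n)$ respectively. The dual Coxeter numbers are $n-2$, $n$ and $n+1$, so we must show that $s(A)\geq n-c$. The standard vector bundle splits as $E\oplus\KK^{n-r}$, where $E$ has rank $r\geq1$ over $\KK$ and has no parallel sections. Let $s(E)$ be the stability index of the connection on the bundle of orthonormal $\KK$-frames of $E$. Then
\begin{equation}\label{eq:classical}
s(A)=s(E)+(n-r)\,m(E).
\end{equation}
Theorem \ref{thm:rank} gives $m(E)\geq1$, so it suffices to prove that $s(E)\geq r-c$.

Suppose first that $E$ is irreducible over $\KK$. By Schur's lemma the centraliser of the holonomy has dimension one when $\KK=\CC$, and at most three otherwise. Theorem \ref{thm:adjoint} gives
\[
7s(E)\geq\begin{cases}\tfrac12r(r-1)-11&\text{if }\KK=\RR,\\ r^2-9&\text{if }\KK=\CC,\\ r(2r+1)-11&\text{if }\KK=\HH.\end{cases}
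\]
The first expression exceeds $7(r-6)$ for every $r$, which settles the real case. The third exceeds $7(r-2)$ for $r\geq3$, and the quaternionic cases $r=1,2$ follow from Lemma \ref{lem:trans} and Corollary \ref{cor:stable}. The second, together with $s(E)\geq0$, shows that $s(E)\geq r-3$ in the complex case, with equality possible only for $r=3$ or $4$.

If instead $E=E_1\oplus E_2$ is reducible, then by induction on the rank
\[
s(E)\geq s(E_1)+s(E_2)+7\geq r-2c+7>r-c.
\]
This proves (i) for the classical groups.

Now let $\KK=\CC$, $n\geq5$ and $s(A)=n-3$. Then $s(E)=r-3$, so $r\leq4<n$, and Equation~\eqref{eq:classical} forces $m(E)=1$. Statement (iii) follows from Theorem \ref{thm:rigid}.

\medskip\noindent\textbf{Case: $G_2$}\medskip

Here $h^\vee-3=1$, and the bound follows from Corollary \ref{cor:stable}.

\medskip\noindent\textbf{Case: $F_4$, $E_6$, $E_7$, $E_8$}\medskip

These groups have dimensions $52,78,133,248$, and $h^\vee-3=6,9,15,27$. Choose a principal three-dimensional subalgebra of $\hh$ and let $\mathfrak{c}\supset\zz$ be its centraliser in $\kk$. If $\dim\mathfrak{c}\leq8,13,26,57$ respectively, then Theorem \ref{thm:adjoint} gives $7s(A)>7(h^\vee-4)$, as required.

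Three-dimensional simple subalgebras correspond to nilpotent orbits. By the tables in \cite[\S13.1]{Carter}, those with larger centralisers are the following. The number in square brackets is $\dim\mathfrak{c}$, and the height is the largest weight of the subalgebra on $\kk\otimes\CC$.
\begin{center}
\begin{tabular}{c|l|l}
& height 2 & height 4\\ \hline
\rule{0pt}{12pt}$F_4$ & $A_1\,[21]$, $\tilde A_1\,[15]$ & $\tilde A_2\,[14]$\\
$E_6$ & $A_1\,[35]$, $2A_1\,[22]$ & $A_2\,[16]$, $2A_2\,[14]$\\
$E_7$ & $A_1\,[66]$, $2A_1\,[39]$, $(3A_1)''\,[52]$ & $A_2\,[35]$\\
$E_8$ & $A_1\,[133]$, $2A_1\,[78]$ & $A_2\,[78]$
\end{tabular}
\end{center}
On a simple factor of $\hh$ with Coxeter number $h$, the principal subalgebra has largest weight $2h-2$.

In height two, every factor of $\hh$ is therefore $\su(2)$. The non-trivial complex irreducible representations of $\hh$ that can occur in $\kk\otimes\CC$ are $\CC^2$, $\mathrm{Sym}^2\CC^2$ and $\CC^2\otimes\CC^2$. So each real irreducible summand of $\vv$ has dimension at most four, and it contributes at least one to $m(\vv)$. Equation~\eqref{eq:split} gives
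\[
s(A)\geq7(\ell-1)+\tfrac14(\dim\kk-\dim\zz-3\ell)\geq\tfrac14(\dim\kk-\dim\mathfrak{c}-3),
\]
and the right hand side is at least $7,10,16,28$ respectively.

In height four, every factor of $\hh$ is $\su(2)$ or $\su(3)$. Equation~\eqref{eq:split} and Theorem \ref{thm:rank} give
\[
s(A)\geq7(\ell-1)+\tfrac16(\dim\kk-\dim\zz-\dim\hh)\geq\tfrac16(\dim\kk-\dim\mathfrak{c}-8),
\]
and the right hand side is at least $5,9,15,27$ respectively. It remains to exclude $s(A)=5$ for $F_4$, where $\mathfrak{c}=\g_2$. Equality would require $\hh=\su(3)$ and $\zz=\g_2$. Then $\hh\oplus\zz$ would have maximal rank in $\kk$, which is impossible because the root system $F_4$ has no subsystem of type $G_2$.
\end{proof}

We now interpret these bounds in seven dimensions. Let $Y$ be a closed seven-manifold with a $G_2$-structure whose four-form $\psi$ is closed. Let $B$ be a $G_2$-instanton on the complement of $k$ points in $Y$, so that $F_B\wedge\psi=0$. We say that $B$ is \emph{conically singular with models $A_1,\dots,A_k$} if the $A_j$ are non-flat instantons on $S^6$ and, in adapted normal coordinates and a suitable gauge near the $j$th point,
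\[
|\nabla^i(B-A_j)|=O(r^{\delta-1-i})\qquad\text{for some $\delta>0$ and all $i\geq0$.}
\]
The linearisation of the instanton equation, with gauge fixing, is the formally self-adjoint elliptic operator
\[
\mathcal{L}_B(\phi,a)=\bigl(\dd_B^*a,\ \dd_B\phi+*(\psi\wedge\dd_Ba)\bigr).
\]
We let it act from $L^2_{1,\nu}$ to $L^2_{0,\nu-1}$, where $L^2_{l,\nu}$ consists of the sections $u$ with $r^{i-\nu-7/2}\nabla^iu\in L^2$ for $i\leq l$.

The natural weight is $\nu=-1-\epsilon$ with $\epsilon>0$ small, since this allows every infinitesimal deformation of the models. Restricting these deformations would only lower the index. One should also let the singular points move, and perhaps let the $G_2$-structure vary in a $d$-parameter family. After applying a diffeomorphism of $Y$, both kinds of variation contribute terms $*(\dot\psi\wedge F_B)$ with $\dot\psi$ bounded. The \emph{full linearisation} is thus an extension of $\mathcal{L}_B$ to a map
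\[
L^2_{1,-1-\epsilon}\oplus\RR^{7k}\oplus\RR^d\to L^2_{0,-2-\epsilon}.
\]
Its index is the virtual dimension of the moduli space of conically singular instantons over the family, and its cokernel is the obstruction space. The following calculation is standard; compare \cite{Driscoll,GW}.

\begin{proposition}\label{prop:index}
The full linearisation is Fredholm of index $d-\sum_js(A_j)$.
\end{proposition}
\begin{proof}
By Equation~\eqref{eq:cone} and the theory of Lockhart and McOwen \cite{LM}, $\mathcal{L}_B$ is Fredholm at weight $\nu$ unless $\nu+3$ is an eigenvalue of the Dirac operator of one of the models. As $\nu$ increases through such a value, the index drops by the total multiplicity of that eigenvalue. There are no logarithmic terms, because the Dirac operators are self-adjoint. Hence
\[
\ind_{-5+\epsilon}\mathcal{L}_B-\ind_{-1-\epsilon}\mathcal{L}_B=2\sum_j\bigl(7+s(A_j)\bigr).
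\]
Formal self-adjointness gives $\ind_\nu\mathcal{L}_B=-\ind_{-6-\nu}\mathcal{L}_B$. Therefore $\ind_{-1-\epsilon}\mathcal{L}_B=-7k-\sum_js(A_j)$, and the extension adds $7k+d$.
\end{proof}

\begin{corollary}\label{cor:sing}
Let $B$ be a conically singular $G_2$-instanton with $k\geq1$ singular points, whose structure group has simple Lie algebra $\kk$. In any $d$-parameter family of $G_2$-structures its obstruction space has dimension at least $k(h^\vee-3)-d$. If the obstruction space vanishes with $d=0$, then $\kk$ is $\su(2)$ or $\su(3)$. If it vanishes with $d=1$, then $\kk$ is one of
\[
\su(2),\quad\su(3),\quad\su(4),\quad\mathfrak{sp}(2),\quad\g_2.
\]
\end{corollary}

For structure group $G_2$ the least possible codimension is one. It is realised by the canonical connection, in agreement with the fact that the smooth instantons of \cite{GN} reach this cone as a single scale parameter tends to zero.

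The same bounds apply to the Yang--Mills functional on $S^6$. If $\alpha\in\ZZ$ and $C\alpha=\lambda\alpha$, then $r^{\lambda-2}$ times the pull-back of $\alpha$ solves the linearised instanton equation on the cone, and hence also the linearised Yang--Mills equation. Separating variables shows that $\alpha$ is an eigenvector of the Yang--Mills Hessian with eigenvalue $(\lambda-2)(\lambda+1)$. This is negative for $0\leq\lambda<2$, and those eigenvalues account for at least half of $\WW$. Thus the Morse index of $A$ is at least $7+s(A)$, and for instantons the lower bound $7$ of \cite{NU} can be improved as follows.

\begin{corollary}
A non-flat instanton on $S^6$ with simple structure group has Yang--Mills Morse index at least $h^\vee+4$.
\end{corollary}

Two questions about equality remain open. The first is whether Theorem \ref{thm:balanced} holds without the assumption that $A$ is balanced. If so, the canonical connection would be the only model of codimension zero, and no conical singularity of an $\SU(2)$-instanton would be unobstructed. The second is whether Theorem \ref{thm:main}(iii) extends to $n=4$; the proof shows that a counterexample would have to be an irreducible bundle of rank four.

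\end{document}
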